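\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}_{u,p}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\itm}[1]{\item[{\upshape\bfseries (#1)}]}

\begin{document}

\title{Sharp Moser-Adams inequalities in Morrey spaces with critical smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
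We look for the best constants in the exponential inequalities for potentials of critical order $s=d/u$ of functions in the Morrey space $\M(\rd)$, $1\le p<u<\infty$. For the embedding into an Orlicz-Morrey space we find the best constant for all parameters, and we show that the inequality holds with this constant unless $p=1$ and $s$ is an integer. For integrability over a fixed ball there is a phase transition. If $p>1$ and $u$ is close to $p$, then a point singularity is extremal, as in the theorems of Moser and Adams, but in general it is not. For $s\le2$ and $d\to\infty$ we determine the value of $p/u$ at which the transition occurs and the asymptotics of the best exponent on both sides. We also obtain sharp bounds for the Hausdorff dimension of logarithmic singularities.
\end{abstract}

\section{Introduction}

Smoothness spaces modelled on the Morrey spaces $\M(\rd)$ are used in the theory of partial differential equations because they admit singularities along large sets. We refer to Kozono and Yamazaki \cite{KY}, Mazzucato \cite{Maz} and Tang and Xu \cite{TX}. At the critical smoothness $s=\frac du$ the Sobolev-Morrey spaces contain unbounded functions, and one wants to know exactly how unbounded these can be.

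For $p=u$ the answer came in two stages. Trudinger \cite{Tru} and Strichartz \cite{Str} proved exponential integrability. Then Moser \cite{Mos} and Adams \cite{Ad88} found the best constant in the exponent, cf.\ also \cite{FM}. For $p<u$ the first stage is well developed. It begins with \cite{Tru} and \cite{Ad75}, see also \cite{AX11,MNOS}. Sawano and Wadade \cite{SW} embedded the critical Sobolev-Morrey spaces into Orlicz-Morrey spaces of exponential type. Haroske, Moura and Skrzypczak \cite[Thm.~4.5, Cor.~4.6]{HMS} did so for Besov-Morrey and Triebel-Lizorkin-Morrey spaces. These results do not identify the constant in the exponent. The only best constants we know of concern $p=1$, cf.\ Remark~\ref{rem-OM}. The arguments of Moser and Adams rest on rearrangements, which do not preserve Morrey spaces.

The present paper deals with the second stage. Let $1\le p<u<\infty$, $s=\frac du$ and $\lambda=d-sp$. We normalise the Morrey norm and the Bessel potential $J$ of order $s$ in such a way that $|x|^{-s}$ has norm one and its potential behaves like $\log\frac1{|x|}$ near the origin. We ask for which $\beta>0$ the inequalities
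\begin{equation}\label{OM}
\sup_{x\in\rd,\,r>0}\ r^{-\lambda}\int_{B(x,r)}\Phi_p\bigl(\beta|Jf(y)|\bigr)\dint y\le C,\qquad \Phi_p(t)=\sum_{n\in\nn,\,n\ge p}\frac{t^n}{n!},
\end{equation}
and
\begin{equation}\label{MA}
\int_{B(0,1)}e^{\beta|Jf(y)|}\dint y\le C
\end{equation}
hold uniformly on the unit ball of $\M(\rd)$. The first is the Orlicz-Morrey embedding of \cite{SW,HMS}. The second is the direct counterpart of the inequality of Adams.

In Section~3 we give the complete answer for \eqref{OM}. The best constant is $\beta=sp$, and \eqref{OM} holds for $\beta=sp$ if, and only if, $p>1$ or $s\notin\nn$, cf.\ Theorem~\ref{thm-OM}. The arithmetic condition comes from Marstrand's density theorem.

In Section~4 we study the best exponent $\beta^*$ in \eqref{MA}. The function $|x|^{-s}$ shows that $\beta^*\le d$, and the classical theory suggests equality. We prove equality in an explicit range of parameters, and also whenever $p>1$ and $u$ is close to $p$, cf.\ Theorems~\ref{thm-main} and~\ref{thm-near}. In general, however, singularities along subspaces are worse than point singularities. For $s=2$ and integer $p\ge2$ we find the dimension in which the change takes place, with at most one dimension left undecided, cf.\ Corollary~\ref{cor-Lap}. For every $s\le2$ the change takes place, as $d\to\infty$, at
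\[
\frac pu=\tau_s,\qquad\text{where}\qquad -\log(1-\tau_s)=\Bigl(1+\frac2s\Bigr)\tau_s,\quad 0<\tau_s<1,
\]
and we compute the limit of $\beta^*/d$ for every value of $p/u$, cf.\ Theorem~\ref{thm-phase}. In a fixed dimension beyond the transition we obtain two-sided bounds for $\beta^*$, but not its exact value.

Our substitute for rearrangement is an inequality for quotients of Riesz potentials of a measure, Proposition~\ref{prop-key}. It also bounds the dimension of the set where $Jf$ grows at a given logarithmic rate. For $s=2$ and integer $p\ge2$ this bound is attained in every integer codimension larger than $2p$, cf.\ Theorem~\ref{thm-dim}.

A short last section treats Moser's original setting, in which the gradient is controlled. The definitions and some elementary estimates are gathered in Section~2.

\section{Potential spaces of Morrey type}

Throughout the paper
\[
1\le p<u<\infty,\qquad s=\frac du,\qquad \lambda=d-sp\in(0,d),\qquad \frac1p+\frac1{p'}=1 .
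\]
We write $B(x,r)$ for open balls, $B_r=B(0,r)$, $\omega$ for the area of the unit sphere in $\rd$, and $|E|$ for the Lebesgue measure of $E$. Positive constants $C,c$ may depend on $d,u,p$ and on fixed auxiliary numbers such as $\beta$. They never depend on the functions, measures or scales under consideration.

\begin{definition}
The \emph{Morrey space} $\M(\rd)$ consists of all measurable $f$ with
\[
\|f\mid\M(\rd)\|:=\sup_{x\in\rd,\,r>0}\Bigl(\frac{\lambda}{\omega\,r^{\lambda}}\int_{B(x,r)}|f(y)|^p\dint y\Bigr)^{1/p}<\infty .
\]
By $\cU$ we denote the set of non-negative functions of norm at most one.
\end{definition}

The set $\cU$ is invariant under the maps $f\mapsto r^sf(x_0+r\,\cdot)$. With $f\in\cU$ we associate the measure $\mu=\frac\lambda\omega f^p\dint x$ and the ratios
\[
\theta(x,r):=r^{-\lambda}\mu(B(x,r))\le1 .
\]
For $0\le a\le b$ we put
\[
I_{a,b}f(x):=\frac1\omega\int_{a\le|x-y|<b}\frac{f(y)}{|x-y|^{d-s}}\dint y,\qquad If:=I_{0,1}f .
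\]
By H\"older's inequality,
\begin{equation}\label{annulus}
\int_{B(x,r)}f\dint y\le C\,r^{d-s}\theta(x,r)^{1/p},\qquad I_{r/e,r}f(x)\le C\,\theta(x,r)^{1/p}.
\end{equation}
Summation over annuli shows that for $\delta>0$, uniformly in $r>0$,
\begin{equation}\label{perturb}
|K(z)|\le|z|^{s-d}\min\Bigl(\frac{|z|}r,\frac r{|z|}\Bigr)^{\delta}\quad\text{implies}\quad |K*f|\le C_\delta .
\end{equation}
We use this to modify kernels. For instance, it gives
\begin{equation}\label{osc}
|I_{r,1}f(x)-I_{r,1}f(y)|\le C\qquad\text{if}\quad|x-y|\le r\le1 .
\end{equation}
The normalised Bessel potential is
\[
Jf:=\kappa^{-1}(1-\Delta)^{-s/2}f,\qquad \kappa=\frac{2^{1-s}\,\Gamma(\frac{d-s}2)}{\Gamma(\frac d2)\Gamma(\frac s2)} .
\]
Its kernel is positive, decays exponentially, and equals $\omega^{-1}|z|^{s-d}(1+O(|z|^\delta))$ near the origin for some $\delta>0$. So \eqref{perturb} yields
\begin{equation}\label{JI}
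|Jf-If|\le C,\qquad f\in\cU .
\end{equation}
Since $|Jf|\le J|f|$, it suffices to consider $f\in\cU$ in \eqref{OM} and \eqref{MA}.

\begin{definition}
The \emph{best exponent} $\beta^*=\beta^*(d,s,p)$ is the supremum of all $\beta\ge0$ such that
\begin{equation}\label{expint}
\sup_{f\in\cU}\int_{B_1}e^{\beta If}\dint x<\infty .
\end{equation}
\end{definition}

\begin{remark}
By \eqref{JI}, conditions \eqref{MA} and \eqref{expint} are equivalent. Covering and scaling show that one gets the same number $\beta^*$ in the setting of \cite{Ad88}, that is, for $I_{0,\infty}f$ on a bounded domain outside which $f$ vanishes. If $p>1$, then $J\M(\rd)$ is the Triebel-Lizorkin-Morrey space $\mathcal E^{d/u}_{u,p,2}(\rd)$, cf.\ \cite{Maz,TX}. We shall not use this identification.
\end{remark}

The next two lemmas are a quantitative form of Hedberg's splitting of a potential \cite{Hed}. Let $Y(t)=\frac{t^p}p+\frac1{p'}-t$ for $t\ge0$. Then $Y\ge0$, and for $p>1$ the only zero of $Y$ is $t=1$. For $0<a\le b$ we define the \emph{deficit}
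\[
D_{a,b}(x):=\frac1p\int_a^b\bigl(1-\theta(x,r)\bigr)\frac{\dint r}r+\frac1\omega\int_{a\le|x-y|<b}Y\bigl(f(y)|x-y|^s\bigr)\frac{\dint y}{|x-y|^d}.
\]
It is non-negative, and additive with respect to the interval $[a,b)$.

\begin{lemma}\label{lem-def}
If $f\in\cU$, then $I_{a,b}f(x)\le\log\frac ba-D_{a,b}(x)+\frac1{p\lambda}$.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\frac1\omega\int_{a\le|x-y|<b}\frac{f(y)^p}{|x-y|^{\lambda}}\dint y=\int_a^b\theta(x,r)\frac{\dint r}r+\frac{\theta(x,b)-\theta(x,a)}\lambda .
\]
Now integrate the identity $t=\frac{t^p}p+\frac1{p'}-Y(t)$, with $t=f(y)|x-y|^s$, against $\omega^{-1}|x-y|^{-d}\dint y$.
\end{proof}

Put $M(x)=\sup_{0<r\le1}r^{-d}\mu(B(x,r))$ and
\[
E_0:=\{M\le1\},\qquad E_j:=\{e^{sp(j-1)}<M\le e^{spj}\},\quad j\in\nn .
\]
These sets cover $\rd$ up to a null set.

\begin{lemma}\label{lem-lev}
Let $f\in\cU$. On $E_j$, $j\ge0$, we have
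\begin{equation}\label{stop}
I_{0,e^{-j}}f\le C,\qquad If\le j-D_{e^{-j},1}+C .
\end{equation}
If $j\ge1$ and $r\ge e^{-j}$, then
\begin{equation}\label{weak}
|E_j\cap B(x,r)|\le C\,e^{-spj}\mu\bigl(B(x,r+e^{1-j})\bigr)\le C_0\,e^{-spj}r^\lambda .
\end{equation}
\end{lemma}

\begin{proof}
For $y\in E_j$ and $r\le 1$ we have $\theta(y,r)\le(e^jr)^{sp}$. So \eqref{stop} follows from \eqref{annulus} and Lemma~\ref{lem-def}. If $j\ge1$, there is a radius $r_y$ with $e^{sp(j-1)}r_y^d<\mu(B(y,r_y))\le r_y^\lambda$. In particular $r_y<e^{1-j}$, and Vitali's covering lemma gives \eqref{weak}.
\end{proof}

\subsubsection*{Singularities along subspaces}

For real numbers $0<\gamma<k\le d$ we put
\[
m_\gamma(k):=\frac{\Gamma(\frac{k-\gamma}2)\,\Gamma(\frac d2)}{\Gamma(\frac k2)\,\Gamma(\frac{d-\gamma}2)},\qquad\text{and}\qquad h(k):=\frac{m_s(k)}{m_{sp}(k)^{1/p}}\quad\text{if}\quad k>sp .
\]
Note that $h(d)=1$. If $k$ is an integer, we write $x=(x',x'')\in\rr^k\times\rr^{d-k}$. Then $m_\gamma(k)$ is the mean value of $|x'|^{-\gamma}$ over the unit sphere.

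\begin{lemma}\label{lem-ex}
\begin{itemize}
\itm{i} Let $k\in\nn$, $sp<k\le d$, and $f_k(x)=m_{sp}(k)^{-1/p}|x'|^{-s}$. Then $f_k\in\cU$, $I_{r,1}f_k=h(k)\log\frac1r$ on $\{x'=0\}$, and
\[
If_k(x)\ge h(k)\log\frac1{|x'|}-C .
\]
Consequently $\beta^*\le k/h(k)$.
\itm{ii} If $p=1$ and $s\in\nn$, then \eqref{expint} fails for $\beta=s$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The sections $\{y''=\mathrm{const}\}$ of $B(x,r)$ are balls in $\rr^k$, and the integral of $|y'|^{-sp}$ over each of them is largest when $x'=0$. For such $x$ polar coordinates give $\theta(x,r)=1$ and the value of $I_{r,1}f_k(x)$. If $t=|x'|<\frac14$, polar coordinates around $(0,x'')$ give
\[
If_k(x)\ge h(k)\int_t^{1/2}(r+t)^{s-d}r^{d-s-1}\dint r\ge h(k)\log\frac1t-C .
\]
For $t\ge\frac14$ the estimate is trivial. Finally, $|x'|^{-k}$ is not integrable over $B_1$.

(ii) Take $k=s$, so that $d-k=\lambda$. Let $\mu$ be the product of the uniform probability measure on $\{|x'|<\ve\}$ and of Lebesgue measure on $\rr^\lambda$, the latter normalised to give the unit ball mass one. Its density defines a function $f\in\cU$. For $\ve<t=|x'|<\frac14$,
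\[
If(x)\ge\int_t^{1/2}(r+2t)^{-\lambda}r^{\lambda-1}\dint r\ge\log\frac1t-C .
\]
Hence $\int_{B_1}e^{sIf}\dint x\to\infty$ as $\ve\to0$.
\end{proof}

\section{The best constant for embeddings in Orlicz-Morrey spaces}

We first show that few points can have a small deficit, provided that
\begin{equation}\label{generic}
p>1\qquad\text{or}\qquad s\notin\nn .
\end{equation}
We use Marstrand's theorem \cite{Mar}, \cite[Thm.~14.10]{Mat}: if $\mu$ is a Radon measure on $\rd$, $\lambda>0$, and $\lim_{r\to0}r^{-\lambda}\mu(B(x,r))$ exists and is positive and finite on a set of positive $\mu$-measure, then $\lambda$ is an integer.

\begin{lemma}\label{lem-cover}
Assume \eqref{generic}. There are $L\in\nn$ and $\eta>0$ such that, for every $f\in\cU$ and every ball $B(x_0,r)$, the set
\[
\{x\in B(x_0,r):\ D_{e^{-L}r,r}(x)\le\eta\}
\]
can be covered by at most $\frac18e^{\lambda L}$ balls of radius $e^{-L}r$.
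\end{lemma}

\begin{proof}
\emph{Step 1.} By scaling we may take the ball $B_1$. Suppose that the assertion fails for $L=n$, $\eta=\frac1n$ and every $n\in\nn$. We obtain $f_n\in\cU$, with measures $\mu_n$, and $e^{-n}$-separated sets $X_n\subset B_1$ with more than $\frac18e^{\lambda n}$ elements, on which the deficit $D_{e^{-n},1}$ of $f_n$ is at most $\frac1n$.

Let $n>2p$ and $x\in X_n$. Then $\mu_n(B(x,r))\ge\frac12r^\lambda$ for some $r\in(e^{-n},e^{1-n})$. The balls $B(x,e^{1-n})$, $x\in X_n$, have bounded overlap, so their union has $\mu_n$-measure at least $c$. Along a subsequence, $\mu_n$ converges weakly to a Radon measure $\mu$, and $X_n$ converges in the Hausdorff metric to a compact set $K$. We have $\mu(B(x,r))\le r^\lambda$ for all balls. Every closed neighbourhood of $K$ has $\mu$-measure at least $c$, hence $\mu(K)\ge c$.

\emph{Step 2.} Let $p=1$. Take $x\in K$ and $x_n\in X_n$ with $x_n\to x$. Since $\limsup_n\mu_n(B(x_n,r))\le\mu(\overline{B(x,r)})\le r^\lambda$, Fatou's lemma gives
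\[
\int_0^1\Bigl(1-r^{-\lambda}\mu\bigl(\overline{B(x,r)}\bigr)\Bigr)\frac{\dint r}r=0 .
\]
By monotonicity $\mu(B(x,r))=r^\lambda$ for all $r<1$. Marstrand's theorem shows that $\lambda=d-s$ is an integer, contrary to \eqref{generic}.

\emph{Step 3.} Let $p>1$ and $x\in K$. The second term of the deficit shows that $f_n\to|\cdot-x|^{-s}$ in measure on $B(x,1)$. As $\mu$ has no atoms, $K$ is infinite, so it contains two distinct points at distance less than $\frac12$. They lead to different limits on the intersection of their unit balls. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop-gap}
We have $sp\le\beta^*\le d$, and $\beta^*>sp$ if, and only if, \eqref{generic} holds. Inequality \eqref{expint} always fails for $\beta=\beta^*$.
\end{proposition}

\begin{proof}
\emph{Step 1.} By Lemma~\ref{lem-lev} the integral of $e^{\beta If}$ over $E_j\cap B_1$ is at most $Ce^{(\beta-sp)j}$. Thus $\beta^*\ge sp$. Lemma~\ref{lem-ex} shows that $\beta^*\le d$, and that $\beta^*=sp$ if \eqref{generic} fails.

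\emph{Step 2.} Assume \eqref{generic} and take $L,\eta$ from Lemma~\ref{lem-cover}. Let $A$ balls of radius $e^{-L}$ cover $B_1$, and choose $\vartheta>0$ with $(8A)^\vartheta\le2$. Given $j$, let $n=\lfloor j/L\rfloor$ and
\[
G_j=\{x\in B_1:\ D_{e^{-j},1}(x)\le\eta\vartheta n\}.
\]
Call $i\in\{0,\dots,n-1\}$ bad for $x$ if $D_{e^{-(i+1)L},e^{-iL}}(x)>\eta$. A point of $G_j$ has at most $\vartheta n$ bad indices. Fix a set of $b\le\vartheta n$ indices, and consider the points for which exactly these are bad. We cover them successively by balls of radii $e^{-L},\dots,e^{-nL}$. Each ball is replaced by $A$ balls at a bad index, and by at most $\frac18e^{\lambda L}$ balls at any other index. The final number of balls is at most
\[
A^b\bigl(\tfrac18e^{\lambda L}\bigr)^{n-b}\le4^{-n}e^{\lambda Ln}.
\]
There are at most $2^n$ sets of indices, so $|G_j|\le C2^{-n}e^{-spj}$. For $\beta\ge sp$ Lemma~\ref{lem-lev} now gives
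\begin{equation}\label{gain}
\int_{E_j\cap B_1}e^{\beta If}\dint x\le Ce^{\beta j}\bigl(|G_j|+e^{-\beta\eta\vartheta n}e^{-spj}\bigr)\le Ce^{(\beta-sp-c)j},
\end{equation}
where $c>0$ does not depend on $\beta$. Hence $\beta^*\ge sp+c$.

\emph{Step 3.} Suppose that \eqref{expint} holds for some $\beta>0$. By scaling,
\begin{equation}\label{scaled}
\int_{B(x,r)}e^{\beta I_{0,r}f}\dint y\le Cr^d .
\end{equation}
In view of \eqref{osc}, the mean value of $w=e^{\beta If}$ over any ball of radius at most one is bounded by $C$ times its infimum on that ball. So $w$ satisfies the $A_1$ condition on small cubes, uniformly in $f$. The reverse H\"older inequality \cite[Ch.~V, \S3]{St} gives \eqref{expint} for a larger exponent. Thus $\beta<\beta^*$.
\end{proof}

\begin{theorem}\label{thm-OM}
Let $1\le p<u<\infty$, $s=\frac du$ and $\beta>0$. The following assertions are equivalent:
\begin{itemize}
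\itm{i} there is a constant $C$ such that \eqref{OM} holds whenever $\|f\mid\M(\rd)\|\le1$,
\itm{ii} either $\beta<sp$, or $\beta=sp$ and \eqref{generic} holds.
\end{itemize}
\end{theorem}

\begin{proof}
We use only that $\Phi_p(t)\le C\min(1,t)^pe^t$ for $t\ge0$ and $\Phi_p(t)\ge ce^t$ for $t\ge1$.

\emph{Step 1.} Assume (i). For $f=|x|^{-s}$ and small $r$ we have $r^{-\lambda}\int_{B_r}\Phi_p(\beta Jf)\dint y\ge c\,r^{sp-\beta}$, so $\beta\le sp$. If \eqref{generic} fails, then $\beta=sp$ is excluded by Lemma~\ref{lem-ex}(ii).

\emph{Step 2.} Assume (ii) and let $f\in\cU$. Then $\beta<\beta^*$ by Proposition~\ref{prop-gap}. For $r\le1$ we combine \eqref{scaled} with $I_{r,1}f\le\log\frac1r+C$ and obtain
\[
\int_{B(x,r)}e^{\beta Jf}\dint y\le Cr^{d-\beta}\le Cr^\lambda .
\]

\emph{Step 3.} Let $r>1$. On $E_0$ we have $Jf\le C$, hence $\Phi_p(\beta Jf)\le C(Jf)^p$. The kernel of $J$ is integrable, so $J$ is bounded on $\M(\rd)$ by Minkowski's inequality. Thus $E_0\cap B(x,r)$ contributes at most $Cr^\lambda$.

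For the remaining part it suffices to prove that for all $z\in\rd$
\begin{equation}\label{linear}
\sum_{j\ge1}\int_{E_j\cap B(z,1)}e^{\beta If}\dint y\le Ca,\qquad a:=\mu(B(z,2)).
\end{equation}
Indeed, we can then sum over a maximal $1$-separated set of points $z\in B(x,r)$. If $\beta<sp$, then \eqref{linear} follows from Lemma~\ref{lem-lev}.

Let $\beta=sp$ and put $r_j=\min(1,\max(e^{-j},a^{1/\lambda}))$. For $y\in B(z,1)$ and $t\le1$ we have $\theta(y,t)\le at^{-\lambda}$. So $I_{r_j,1}f(y)\le C$ by \eqref{annulus}, and therefore $If\le j+\log r_j+C$ on $E_j\cap B(z,1)$. By \eqref{weak} the $j$-th term in \eqref{linear} is at most
\[
Ca\,r_j^{sp}\le Ca\,e^{-spj}+Ca^{d/\lambda}.
\]
By \eqref{gain} it is also at most $Ce^{-cj}$. Since $\min(a^{d/\lambda},e^{-cj})\le a\,e^{-cjsp/d}$, we arrive at \eqref{linear}.
\end{proof}

\begin{remark}\label{rem-OM}
(i) Theorem~\ref{thm-OM} is the sharp form of \cite[Cor.~1.5]{SW}. For the function $t^pe^t$ used in \cite[Cor.~4.6]{HMS} in place of $\Phi_p$, the proof shows that the admissible range is exactly $\beta<sp$.

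(ii) For $p=1$, inequality \eqref{expint} with explicit exponents is classical, cf.\ \cite[Lemma~7.20]{GT} and \cite{Ser}, and we claim no novelty for the bound $\beta^*\ge s$. For $s=2$ it corresponds to the constant $4\pi$ in the extension of the Brezis-Merle inequality \cite{BM} to higher dimensions by Bartolucci, Leoni, Orsina and Ponce \cite{BLOP}. Proposition~\ref{prop-gap} shows that this bound is optimal for every integer order and for no other order.
\end{remark}

\section{The best exponent on bounded sets}

To find $\beta^*$ we have to quantify the deficit. We do this by averaging $If$ against a measure carried by one of its level sets.

\subsection{An inequality for potentials of measures}

Let $j\in\nn$, $\ve=e^{-j}$, and let $k\in[sp,d]$ be a real number. We denote by $\cP_{j,k}$ the set of probability measures $\nu$ on $B_1$ such that
\begin{equation}\label{class}
\nu(B(x,r))\le\ve^{sp-k}r^\lambda\qquad\text{for all}\quad x\in\rd,\ r\ge\ve .
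\end{equation}
Up to a constant factor this is satisfied by the uniform measure on a disc of codimension $k$. For $\nu\in\cP_{j,k}$ and $\gamma\in\rr$ we put
\[
\rho(z)=(|z|^2+\ve^2)^{1/2},\qquad Z_\gamma(x)=\int\rho(x-y)^{\gamma-d}\dint\nu(y),
\]
and $\Lambda=1+\log(1+(d-k)j)$. All constants below are independent of $j$, $k$ and $\nu$.

\begin{proposition}\label{prop-key}
Let $sp>2$, $0<\gamma\le sp-2$ and $\nu\in\cP_{j,k}$. Then
\begin{align}
\frac1\omega\int_{B_2}\frac{Z_2Z_\gamma}{Z_{\gamma+2}}\dint x&\le\frac{(d-2)(k-\gamma-2)}{(k-2)(d-\gamma-2)}\,j+C\Lambda,\label{key}\\
\frac1\omega\int_{B_2}\frac{|\nabla Z_2|^2}{Z_2}\dint x&\le(d-2)(k-2)\,j+C\Lambda .\label{fisher}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1.} Since $\rho(z)\ge\max(|z|,\ve)$, condition \eqref{class} gives
\begin{align*}
Z_{sp}(x)&\le\lambda\int_\ve^\infty\frac{\nu(B(x,r))}{r^\lambda}\frac{\dint r}r\\
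&\le\lambda\int_\ve^\infty\min(\ve^{sp-k},r^{-\lambda})\frac{\dint r}r=\ve^{sp-k}\bigl(1+(d-k)j\bigr).
\end{align*}
Moreover $Z_a\le\ve^{a-b}Z_b$ for $a\le b$. So $\varphi=\log Z_{\gamma+2}$ and $\psi=\log Z_2$ satisfy
\begin{equation}\label{logs}
\varphi\le(k-\gamma-2)j+\Lambda,\qquad\psi-\varphi\le\gamma j .
\end{equation}
Both right-hand sides are non-negative.

\emph{Step 2.} Direct differentiation gives
\[
-\Delta\rho^{-a}=a(d-a-2)\rho^{-a-2}+a(a+2)\ve^2\rho^{-a-4}.
\]
With $a=d-\gamma-2>0$ we obtain
\begin{equation}\label{super}
\gamma(d-\gamma-2)\frac{Z_\gamma}{Z_{\gamma+2}}\le\frac{-\Delta Z_{\gamma+2}}{Z_{\gamma+2}}=-\Delta\varphi-|\nabla\varphi|^2 .
\end{equation}
With $a=d-2$ we see that $W=\frac{Z_2}{(d-2)\omega}$ satisfies $-\Delta W=\nu_\ve$, where $\nu_\ve=\frac d\omega\ve^2\rho^{-d-2}*\nu$ is a probability density.

On $\partial B_2$ the functions $W,\varphi,\psi$ and their gradients are bounded by $C$, because $1\le\rho(x-y)\le4$ for $x\in\partial B_2$, $y\in B_1$. As $\nabla W=W\nabla\psi$, Green's formula gives
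\begin{align}
\int_{B_2}W(-\Delta\varphi)&=\int_{B_2}W\nabla\psi\cdot\nabla\varphi+O(1)=\int_{B_2}\nu_\ve\,\varphi+O(1),\label{green1}\\
\int_{B_2}W|\nabla\psi|^2&=\int_{B_2}\nu_\ve\,\psi+O(1).\label{green2}
\end{align}
Inequality \eqref{fisher} follows from \eqref{green2} and \eqref{logs}.

\emph{Step 3.} Let $0\le t\le1$. We multiply \eqref{super} by $W$ and use $|\nabla\varphi-t\nabla\psi|^2\ge0$. By \eqref{green1}, \eqref{green2} and \eqref{logs},
\begin{align*}
\gamma(d-\gamma-2)\int_{B_2}\frac{WZ_\gamma}{Z_{\gamma+2}}
&\le\int_{B_2}W\bigl((1-2t)\nabla\psi\cdot\nabla\varphi+t^2|\nabla\psi|^2\bigr)+C\\
&\le(1-t)^2\int_{B_2}\nu_\ve\,\varphi+t^2\int_{B_2}\nu_\ve\,(\psi-\varphi)+C\\
&\le\bigl((1-t)^2(k-\gamma-2)+t^2\gamma\bigr)j+C\Lambda .
\end{align*}
For $t=\frac{k-\gamma-2}{k-2}$ the coefficient of $j$ is $\frac{\gamma(k-\gamma-2)}{k-2}$. This proves \eqref{key}.
\end{proof}

\begin{remark}
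The completion of the square in Step~3 is the one behind Picone's identity and Hardy's inequality, where $t=\frac12$. Here the weight $W$ is the Newtonian potential of the measure itself. For this reason the mixed term can be evaluated, and $t$ can be adapted to $k$.
\end{remark}

For $p>1$ and $sp>2$ we put
\[
N=\Bigl\lceil\frac{sp}2\Bigr\rceil-1,\qquad\alpha=\min\Bigl(\frac1p,\frac1{Np'}\Bigr),
\]
and
\begin{equation}\label{H}
H(k):=\prod_{i=0}^{N-1}q_i(k)^\alpha,\qquad q_i(k)=\frac{(d-2)(k-sp+2i)}{(k-2)(d-sp+2i)},\qquad k\ge sp .
\end{equation}
Each $q_i$ is strictly increasing and $q_i(d)=1$. So $H$ increases from $H(sp)=0$ to $H(d)=1$. Since $m_{2n}(k)=\prod_{l=1}^n\frac{d-2l}{k-2l}$, we have
\begin{equation}\label{Hh}
H=h\qquad\text{if}\quad s=2,\quad p\in\{2,3,\dots\}.
\end{equation}

\begin{proposition}\label{prop-av}
Let $p>1$ and $sp>2$. For every $\delta>0$, $f\in\cU$ and $\nu\in\cP_{j,k}$,
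\begin{align}
F:=\frac1\omega\int_{B_2}Z_s^{p'}Z_{sp}^{1-p'}\dint x&\le H(k)^{p'}j+\delta(d-k)j+C_\delta,\label{F}\\
\int I_{\ve,1}f\dint\nu&\le H(k)\,j+\delta(d-k)j+C_\delta .\label{average}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1.} The following estimates hold for all $s$ and $p$:
\begin{equation}\label{basic}
\begin{gathered}
\int I_{\ve,1}f\dint\nu\le\frac1\omega\int_{B_2}fZ_s+C,\\
\frac1\omega\int_{B_2}f^pZ_{sp}\le j+C,\qquad\frac1\omega\int_{B_2}Z_0=j+O(1).
\end{gathered}
\end{equation}
The first follows from \eqref{perturb}, because $|z|^{s-d}-\rho(z)^{s-d}\le C\ve^2|z|^{s-d-2}$. For the second note that, for $y\in B_1$,
\[
\frac1\lambda\int_{B(y,3)}\max(|x-y|,\ve)^{-\lambda}\dint\mu(x)\le\int_\ve^3\theta(y,r)\frac{\dint r}r+\frac1\lambda .
\]
The third follows from $B(y,1)\subset B_2\subset B(y,3)$.

\emph{Step 2.} The function $\gamma\mapsto\log Z_\gamma(x)$ is convex. The numbers $\frac1p-\alpha$, $\frac1{p'}-N\alpha$, $N\alpha$, $\alpha$ are non-negative and have sum one. The corresponding convex combination of $sp$, $0$, $2$, $sp-2N$ is $s$. Therefore
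\begin{align*}
Z_sZ_{sp}^{-1/p}&\le Z_0^{\frac1{p'}-N\alpha}\Bigl(\frac{Z_2^NZ_{sp-2N}}{Z_{sp}}\Bigr)^\alpha
=Z_0^{\frac1{p'}-N\alpha}\prod_{i=0}^{N-1}\Bigl(\frac{Z_2Z_{sp-2i-2}}{Z_{sp-2i}}\Bigr)^\alpha .
\end{align*}
As $sp-2N>0$, we can apply \eqref{key} to each factor of the product. H\"older's inequality gives
\begin{equation}\label{Fprod}
F^{1/p'}\le(j+C)^{\frac1{p'}-N\alpha}\prod_{i=0}^{N-1}\bigl(q_i(k)j+C\Lambda\bigr)^\alpha ,
\end{equation}
and, by \eqref{basic}, $\int I_{\ve,1}f\dint\nu\le(j+C)^{1/p}F^{1/p'}+C$.

\emph{Step 3.} It remains to absorb the errors. Consider finitely many functions $Q_i:[sp,d]\to[0,1]$ which are bounded away from zero for $k\ge\frac{sp+d}2$, and exponents $a_i>0$ with sum one. We claim that
\begin{equation}\label{absorb}
\prod_i\bigl(Q_i(k)j+C\Lambda\bigr)^{a_i}\le j\prod_iQ_i(k)^{a_i}+\delta(d-k)j+C_\delta .
\end{equation}
If $k\ge\frac{sp+d}2$, the left-hand side is at most $(j+C\Lambda)\prod_iQ_i(k)^{a_i}$, and $\Lambda$ is logarithmic in $(d-k)j$. Otherwise $(d-k)j\ge\frac\lambda2j$, and the error is $o(j)$ uniformly in $k$, since $\Lambda/j\to0$ uniformly. This proves \eqref{absorb}. Both assertions now follow from Step~2.
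\end{proof}

\subsection{Point singularities and the phase transition}

We pass from averages to distribution functions.

\begin{lemma}\label{lem-dist}
Let $f\in\cU$, let $v\le If+C$ be measurable on $B_1$, and let $R$ be a real function on $[sp,d]$. Assume that
\[
\int v\dint\nu\le R(k)j+\delta(d-k)j+C_\delta
\]
for all $\delta>0$, $j\in\nn$, $k\in[sp,d]$, and all absolutely continuous $\nu\in\cP_{j,k}$ carried by $E_j$.
\begin{itemize}
\itm{i} If $R(k)\le k/b$ for all $k$, where $0<b\le d$, then $|\{v>t\}|\le Ce^{-\beta t}$ for every $0<\beta<b$.
\itm{ii} If $R(k)\le1-a(d-k)$ for all $k$, where $a>\frac1d$, then $|\{v>t\}|\le Ce^{-dt}$.
\end{itemize}
The constants depend on $f$ and $v$ only through the constants in the assumptions.
\end{lemma}

\begin{proof}
We may assume that $t$ is large. By \eqref{stop} the set $S_j=\{v>t\}\cap E_j$ is empty unless $j\ge t-C$, and then $j\ge1$. If $|S_j|>0$, define $k$ by $|S_j|=C_0e^{-kj}$, with $C_0$ from \eqref{weak}. Then $k\ge sp$. If $k\le d$, then by \eqref{weak} the normalised Lebesgue measure on $S_j$ belongs to $\cP_{j,k}$. Thus
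\begin{equation}\label{level}
t\le R(k)j+\delta(d-k)j+C_\delta .
\end{equation}

(i) Let $\beta<b'<b$. For small $\delta$, \eqref{level} implies $t\le kj/b'+C$. This is also true when $k>d$, since $j\ge t-C$. So $|S_j|\le C\min(e^{-b't},e^{-spj})$, and the sum over $j$ is at most $Cte^{-b't}$.

(ii) Choose $\delta$ with $a'=a-\delta>\frac1d$. Then \eqref{level} gives $(d-k)j\le(j-t+C)/a'$, and again this is also true when $k>d$. Hence
\[
|S_j|\le Ce^{-dt}e^{-(d-1/a')(j-t)} .
\]
We sum over $j\ge t-C$.
\end{proof}

From \eqref{H} we get
\begin{equation}\label{logder}
\frac{kH'(k)}{H(k)}=\frac{\alpha k}{k-2}\sum_{i=0}^{N-1}\frac{sp-2i-2}{k-sp+2i}.
\end{equation}
This expression does not depend on $d$, and it decreases strictly from $\infty$ to $0$ on $(sp,\infty)$. We denote by $k_*=k_*(s,p)$ the point at which it equals one. The function $k/H(k)$ is strictly decreasing for $k\le k_*$ and strictly increasing for $k\ge k_*$.

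\begin{theorem}\label{thm-main}
Let $1<p<u<\infty$, $s=\frac du$ and $sp>2$. Then
\begin{equation}\label{bounds}
\min_{k\in\rr,\ sp<k\le d}\ \frac k{H(k)}\ \le\ \beta^*\ \le\ \min_{k\in\nn,\ sp<k\le d}\ \frac k{h(k)} .
\end{equation}
If $d\le k_*$, then \eqref{MA} holds if, and only if, $\beta<d$. If $d<k_*$, then moreover
\begin{equation}\label{weaktype}
|\{x\in B_1:\ |Jf(x)|>t\}|\le Ce^{-dt}\qquad\text{for}\quad t>0,\quad\|f\mid\M(\rd)\|\le1 .
\end{equation}
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem-ex}(i). By \eqref{stop} and \eqref{average}, Lemma~\ref{lem-dist} applies to $v=If$ with $R=H$. Its part (i) gives the lower bound. If $d\le k_*$, the minimum on the left of \eqref{bounds} is $d$, so $\beta^*=d$. The case $\beta=d$ is excluded by Proposition~\ref{prop-gap}.

If $d<k_*$, then $H(k)<k/d$ on $[sp,d)$ and $H'(d)>\frac1d$. So $\frac{1-H(k)}{d-k}$ extends to a continuous function on $[sp,d]$ whose minimum exceeds $\frac1d$. Part (ii) of the lemma gives \eqref{weaktype}.
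\end{proof}

In the case of the Laplacian the same function appears on both sides of \eqref{bounds}.

\begin{corollary}\label{cor-Lap}
Let $s=2$, $p\in\{2,3,\dots\}$ and $d>2p$. Then $\beta^*$ lies between the minimum of
\[
k\,\Bigl(\prod_{l=2}^p\frac{(k-2)(d-2l)}{(d-2)(k-2l)}\Bigr)^{1/p}
\]
over the real numbers $k\in(2p,d]$ and its minimum over the integers in this interval. In particular,
\[
\beta^*=d\quad\text{if}\quad d\le k_*,\qquad\text{and}\qquad\beta^*<d\quad\text{if}\quad d\ge k_*+1 .
\]
\end{corollary}

\begin{proof}
Use \eqref{Hh} and \eqref{bounds}. If $d\ge k_*+1$, take $k=d-1$ in the upper bound.
\end{proof}

\begin{remark}
(i) For $s=p=2$ we have $k_*=\frac12(7+\sqrt{17})$. So $\beta^*=5$ for $d=5$, while
\[
8.39\le\beta^*\sqrt{\frac{d-2}{d-4}}\le8.49\qquad\text{for all}\quad d\ge6 .
\]

(ii) For any fixed $s$ and $p\ge1$ the exponent $\beta^*$ stays bounded as $d\to\infty$. Indeed, $h(k)$ has a positive limit for each fixed integer $k>sp$. Point singularities also fail to be extremal if $d\ge2$ and $p$ are fixed and $u$ is large, since $h(1)\to1$ as $u\to\infty$. A related effect for subcritical smoothness, where radial functions do not detect the optimal Lebesgue exponent, was found by Cabr\'e and Charro \cite{CC}.
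\end{remark}

The condition $sp>2$ excludes the dimensions one and two. Near the classical case $p=u$ it can be removed by adding two variables.

\begin{theorem}\label{thm-near}
For every $d\in\nn$ and $p>1$ there is $u_0>p$ such that $\beta^*=d$ and \eqref{weaktype} holds whenever $p<u<u_0$.
\end{theorem}

\begin{proof}
We assume $\lambda\le\frac12$, so that $\frac d2\le sp\le d$. The constants $c_1,c_2,C_1$ below depend only on $d$ and $p$. Let $f\in\cU$ and $\nu\in\cP_{j,k}$, and put
\[
\cD=\frac1\omega\int\!\!\int_{B_2}Y\bigl(f(x)\rho(x-y)^s\bigr)\frac{\dint x}{\rho(x-y)^d}\dint\nu(y).
\]
The definition of $Y$ and \eqref{basic} give
\begin{equation}\label{viaD}
\int I_{\ve,1}f\dint\nu\le j-\cD+C .
\end{equation}

\emph{Step 1.} A tilde will refer to the parameters $\tilde d=d+2$, $\tilde s=s+\frac2p$ and $p$. They have the same $\lambda$, and $\tilde sp>2$. As a measure on $\rd\times\{0\}$, $\nu$ belongs to $\tilde\cP_{j,k+2}$. Write $f=\sigma^{-s/2}$ with $\sigma(x)\in(0,\infty]$, and define $\tilde\cD$ by means of the function
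\[
\tilde f(x,z)=(\sigma(x)+|z|^2)^{-\tilde s/2},\qquad z\in\rr^2 .
\]
We need no bound for the norm of $\tilde f$. Young's inequality gives, pointwise,
\[
\tilde f\tilde Z_{\tilde s}-\tfrac1p\tilde f^p\tilde Z_{\tilde sp}\le\tfrac1{p'}\tilde Z_{\tilde s}^{p'}\tilde Z_{\tilde sp}^{1-p'} .
\]
Hence $\tilde\cD\ge\frac1{p'}(j-\tilde F)-C$. Furthermore
\[
\tilde q_0(k+2)=1-\frac{sp(d-k)}{k\lambda}\le1-\frac{d-k}{2\lambda},
\]
and $\tilde H^{p'}\le\tilde q_0^{\,\tilde\alpha p'}$, where $\tilde\alpha p'\le1$ is bounded below in terms of $d$ and $p$. So \eqref{F}, with small $\delta$, yields
\begin{equation}\label{lifted}
\tilde\cD\ge\frac{c_1}\lambda(d-k)j-C .
\end{equation}

\emph{Step 2.} We claim that for all $\varrho>0$ and $\sigma\in(0,\infty]$, with $w=\varrho^2/\sigma$,
\begin{equation}\label{compare}
\int_{\rr^2}Y\Bigl(\Bigl(\frac{\varrho^2+|z|^2}{\sigma+|z|^2}\Bigr)^{\tilde s/2}\Bigr)\frac{\dint z}{(\varrho^2+|z|^2)^{d/2+1}}\le C_1\,\frac{Y(w^{s/2})}{\varrho^d}.
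\end{equation}
The inner quotient lies between $1$ and $w$. On $[0,2]$ both $Y(t^{s/2})$ and $Y(t^{\tilde s/2})$ are comparable to $(t-1)^2$, uniformly in our range of $s$. This settles the case $w\le2$. If $w>2$, we use $Y(t)\le t^p$ for $t\ge1$. The left-hand side is then at most
\[
\varrho^{-\lambda}\int_{\rr^2}(\sigma+|z|^2)^{-sp/2-1}\dint z=\frac{2\pi}{sp}\,w^{sp/2}\varrho^{-d},
\]
and $w^{sp/2}$ is comparable to $Y(w^{s/2})$. So \eqref{compare} holds.

\emph{Step 3.} We apply \eqref{compare} with $\varrho=\rho(x-y)$ and $\sigma=\sigma(x)$. Since $\tilde B_2\subset B_2\times\rr^2$, integration gives $\cD\ge c_2\tilde\cD$. By \eqref{stop}, \eqref{viaD} and \eqref{lifted}, Lemma~\ref{lem-dist}(ii) applies to $v=If$ with $a=c_1c_2/\lambda$, provided that $\lambda<c_1c_2d$. This holds for $u$ close to $p$.
\end{proof}

For $s\le2$ the two sides of \eqref{bounds} agree asymptotically in high dimensions, with no arithmetic condition on $p$. For $0<y<1$ let
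\[
g(y)=\frac1y\int_0^y\log\frac1{1-t}\dint t,
\]
so that
\[
yg'(y)=\frac1y\int_0^y\frac t{1-t}\dint t=\frac{-\log(1-y)}y-1 .
\]
The last function increases strictly from $0$ to $\infty$. The number $\tau_s$ from the introduction is the point at which it equals $\frac2s$. For example, $\tau_1\approx0.94$ and $\tau_2\approx0.80$.

\begin{theorem}\label{thm-phase}
Fix $0<s\le2$ and $0<\tau<1$. Let $u=\frac ds$ and $p=\tau u$.
\begin{itemize}
\itm{i} If $\tau>\tau_s$, then $\beta^*=d$ and \eqref{weaktype} holds for all sufficiently large $d$.
\itm{ii} If $\tau\le\tau_s$, then
\[
\lim_{d\to\infty}\frac{\beta^*}d=\frac\tau{\tau_s}\exp\Bigl(\frac s2\bigl(g(\tau_s)-g(\tau)\bigr)\Bigr).
\]
This limit is less than one if $\tau<\tau_s$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1.} As $d\to\infty$ we have $2N/sp\to1$, and $N\alpha\to\frac s2$ because $s\le2$. For fixed $y\in(0,1)$ and $k=sp/y$, the expression \eqref{logder} is a Riemann sum which tends to $\frac s2\,yg'(y)$. By monotonicity, $sp/k_*\to\tau_s$. Since $sp/d=\tau$, assertion (i) follows from Theorem~\ref{thm-main}.

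\emph{Step 2.} Let $\tau\le\tau_s$, and let $k\le d$ depend on $d$ in such a way that $sp/k\to\tau_s$. Riemann sums give
\[
\log H(k)\to\frac s2\bigl(g(\tau)-g(\tau_s)\bigr).
\]
From $\Gamma'(x)/\Gamma(x)=\log x+O(1/x)$ we obtain, for $0<\gamma\le sp$,
\[
\log m_\gamma(k)=\frac12\int_0^\gamma\log\frac{d-t}{k-t}\dint t+O\Bigl(\frac\gamma d\Bigr).
\]
Hence
\[
\log m_s(k)\to\frac s2\log\frac{\tau_s}\tau,\qquad\frac1p\log m_{sp}(k)\to\frac s2\Bigl(\log\frac{\tau_s}\tau-g(\tau)+g(\tau_s)\Bigr).
\]
So $h(k)$ and $H(k)$ have the same limit. The minimum on the left of \eqref{bounds} is attained at $\bar k=\min(d,k_*)$, and on the right we take $k=\lceil\bar k\rceil$. This gives the limit in (ii). Finally, $\frac s2g(y)-\log y$ is strictly decreasing on $(0,\tau_s]$.
\end{proof}

\subsection{The dimension of logarithmic singularities}

For $a>0$ we consider the set
\[
\Sigma_a(f):=\Bigl\{x\in\rd:\ \limsup_{r\to0}\frac1{|B_r|\log\frac1r}\int_{B(x,r)}|Jf|\dint y\ge a\Bigr\}.
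\]

\begin{theorem}\label{thm-dim}
Let $1<p<u<\infty$, $s=\frac du$ and $2<sp<k\le d$. If $\|f\mid\M(\rd)\|\le1$, then
\[
\dim_{\mathrm H}\Sigma_{H(k)}(f)\le d-k .
\]
If $s=2$ and $p,k$ are integers, then equality holds for $f=f_k$.
\end{theorem}

\begin{proof}
\emph{Step 1.} We may assume $f\in\cU$, and it suffices to consider points of $B_1$. By \eqref{annulus} and Fubini's theorem the mean value of $I_{0,r}f$ over $B(x,r)$ is bounded. So by \eqref{osc} and \eqref{JI} the mean value of $Jf$ over this ball is $I_{r,1}f(x)+O(1)$.

Fix $k_1\in(sp,k)$ and $a$ with $H(k_1)<a<H(k)$. For $x\in\Sigma_{H(k)}(f)$ the sequence $b_j=I_{e^{-j},1}f(x)-aj$ is not bounded above. Hence $b_{j+1}>\max(b_j,0)$ for infinitely many $j$. For these $j$ we have $a<I_{e^{-j-1},e^{-j}}f(x)\le C\theta(x,e^{-j})^{1/p}$. Thus, for suitable $\eta>0$ and $C$, the point $x$ lies in infinitely many of the sets
\[
A_j=\{x\in B_1:\ \theta(x,e^{-j})\ge\eta,\ \ I_{e^{-j},1}f(x)\ge aj-C\}.
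\]

\emph{Step 2.} Let $\ve=e^{-j}$ and let $X$ be a maximal $2\ve$-separated subset of $A_j$. The balls $B(y,\ve)$, $y\in X$, are disjoint and have $\mu$-measure at least $\eta\ve^\lambda$. So a ball of radius $r\ge\ve$ contains at most $C_2(r/\ve)^\lambda$ points of $X$. If $\#X\ge C_2\ve^{k_1-d}$, then the uniform probability measure on $X$ belongs to $\cP_{j,k_1}$, and \eqref{average} gives
\[
aj\le H(k_1)j+\delta dj+C_\delta .
\]
This is false for small $\delta$ and large $j$. Consequently, for large $j$, the set $A_j$ is covered by at most $C_2e^{(d-k_1)j}$ balls of radius $2e^{-j}$. It follows that $\limsup_jA_j$ has dimension at most $d-k_1$. Now let $k_1\to k$.

The last assertion follows from \eqref{Hh} and Lemma~\ref{lem-ex}(i).
\end{proof}

\begin{remark}
Adams and Xiao \cite[Thm.~3.6]{AX13} estimate the dimension of the singular set of a Morrey potential in terms of the indices of the space. Theorem~\ref{thm-dim} relates the dimension to the norm of $f$ and to the strength of the singularity.
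\end{remark}

\section{Further inequalities with first order derivatives}

Let $s=1$, $u=d$ and $2<p<d$. We denote by $\beta^\nabla$ the supremum of all $\beta$ for which $\int_{B_1}e^{\beta|v|}\dint x$ is bounded on the set of real functions $v\in W^{1}_{1,\mathrm{loc}}(\rd)$ with $|\nabla v|\in\cU$ and $\int_{B_1}v\dint x=0$. Let $H_2$ be the function \eqref{H} for the order $2$ and the exponent $\frac p2$, and put
\[
H_\nabla(k)=\Bigl(\frac{k-2}{d-2}\,H_2(k)\Bigr)^{1/2}.
\]
By \eqref{logder}, $kH_\nabla'(k)/H_\nabla(k)$ decreases strictly from $\infty$ to $\frac12$ on $(p,\infty)$. Let $k_\nabla=k_\nabla(p)$ be the point at which it equals one.

\begin{corollary}
Let $2<p<d$. Then
\[
\min_{k\in\rr,\ p<k\le d}\ \frac k{H_\nabla(k)}\ \le\ \beta^\nabla\ \le\ \min_{k\in\nn,\ p<k\le d}\ k\,m_p(k)^{1/p}.
\]
In particular, $\beta^\nabla=d$ if $d\le k_\nabla$. If $p$ is an even integer, then $H_\nabla=m_p^{-1/p}$, and $\beta^\nabla<d$ for $d\ge k_\nabla+1$.
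\end{corollary}

\begin{proof}
The functions $m_p(k)^{-1/p}\log\frac1{|x'|}$, minus their mean values, give the upper bound. For the lower bound let $f=|\nabla v|$. For almost every $y\in B_1$,
\[
v(y)=\frac1{|B_1|}\int_{B(y,1)}v\dint x+\frac1\omega\int_{B(y,1)}\nabla v(x)\cdot(y-x)\bigl(|x-y|^{-d}-1\bigr)\dint x .
\]
The first term is bounded by Poincar\'e's inequality, so $|v|\le If+C$. If moreover $y\in E_j$, then \eqref{stop} and \eqref{perturb} show that
\[
v(y)=\frac1\omega\int_{B_2}\nabla v(x)\cdot(y-x)\,\rho(x-y)^{-d}\dint x+O(1).
\]
Let $\nu\in\cP_{j,k}$ be absolutely continuous and carried by $E_j$, and put $q=\frac p2$. Then
\[
\Bigl|\int v\dint\nu\Bigr|\le\frac1{(d-2)\omega}\int_{B_2}f\,|\nabla Z_2|+C .
\]
By H\"older's inequality the first term on the right is at most
\[
\Bigl(\frac1\omega\int_{B_2}f^pZ_p\Bigr)^{\frac1p}\Bigl(\frac1{(d-2)^2\omega}\int_{B_2}\frac{|\nabla Z_2|^2}{Z_2}\Bigr)^{\frac12}\Bigl(\frac1\omega\int_{B_2}Z_2^{q'}Z_{2q}^{1-q'}\Bigr)^{\frac1{2q'}} .
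\]
We estimate the three factors by \eqref{basic}, \eqref{fisher} and \eqref{Fprod}, the last one for the order $2$ and the exponent $q$. The class $\cP_{j,k}$ is the same for these parameters. In view of \eqref{absorb}, Lemma~\ref{lem-dist}(i) applies to $\pm v$ with $R=H_\nabla$. This proves the lower bound. The remaining assertions follow from \eqref{Hh} and the monotonicity of $k/H_\nabla(k)$ on either side of $k_\nabla$.
\end{proof}

\begin{remark}
For $p=4$ we have $k_\nabla=\frac12(9+\sqrt{17})$. So $\log\frac1{|x|}$ determines the best exponent for $d=5,6$, and does not for $d\ge8$. Here, as in Corollary~\ref{cor-Lap}, we do not know whether the upper bound is always the exact value, or whether singular sets of non-integer dimension can give a smaller one.
\end{remark}

\end{document}
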